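\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\title{On Functional Differential Equations of Frobenius--Stickelberger Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge3$ we find all solutions of
$$
\det\big(1,\ f_i(x_i),\ f_i'(x_i),\ \dots,\ f_i^{(n-2)}(x_i)\big)_{1\le i\le n}=0,
\qquad x_1+\dots+x_n=0,
$$
assuming only that the derivatives shown exist on dense open subsets of
the real line. Either the $f_i$ are translates of one function
$\alpha\wp+\beta$, or some $k$ of them satisfy a common linear differential
equation with constant coefficients of order at most $k-2$. The case $n=3$,
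for three-times differentiable functions, is due to Braden and Byatt-Smith.
We also give a local theorem with the best possible radius and, for
holomorphic functions, treat derivatives of arbitrary orders.
\end{abstract}

\section{Introduction}
In this paper we prove the following converse to the determinant formula of
Frobenius and Stickelberger.
\begin{thm}\label{one}
Let $n\ge3$, and let $f$ be a complex-valued function that is $n-2$ times
differentiable on a dense open subset of $\RR$. The equation
\begin{equation}
\begin{vmatrix}
1&\cdots&1\\
f(x_1)&\cdots&f(x_n)\\
\vdots&&\vdots\\
f^{(n-2)}(x_1)&\cdots&f^{(n-2)}(x_n)
\end{vmatrix}=0,\qquad x_1+\dots+x_n=0,
\label{single}
\end{equation}
holds wherever it is defined if and only if one of the following is true.
\begin{enumerate}
\item[(a)] $f(x)=\alpha\wp(x+d)+\beta$, where $\alpha\neq0$ and $nd\in\Lambda$.
\item[(b)] $L(d/dx)f$ is constant for some nonzero polynomial $L$ of degree at
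most $n-2$.
\end{enumerate}
Here $\wp$ is the Weierstrass function of a discrete subgroup
$\Lambda\subset\CC$. We include the degenerate cases $\wp(x)=x^{-2}$ for
$\Lambda=0$ and $\wp(x)=\nu^2(\sinh^{-2}\nu x+\frac13)$ for
$\Lambda=\pi i\nu^{-1}\ZZ$.
\end{thm}
We obtain this from a statement that allows a different function in each
column, and a bounded domain.
\begin{thm}\label{two}
Let $n\ge3$, $0<r\le\infty$ and $\rho=r/(n-1)$. For $1\le i\le n$ let $f_i$ be a
complex-valued function that is $n-2$ times differentiable on a dense open
subset $U_i$ of $(-r,r)$. Suppose that
\begin{equation}
D(x):=\begin{vmatrix}
1&\cdots&1\\
f_1(x_1)&\cdots&f_n(x_n)\\
\vdots&&\vdots\\
f_1^{(n-2)}(x_1)&\cdots&f_n^{(n-2)}(x_n)
\end{vmatrix}=0,\qquad x_1+\dots+x_n=0,
\label{main}
\end{equation}
for $x_i\in U_i$. Then one of the following is true.
\begin{enumerate}
\item[(a)] $f_i(x)=\alpha\wp(x+\gamma_i)+\beta$ on all of $U_i$, for every $i$,
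where $\alpha\ne0$ and $\gamma_1+\dots+\gamma_n\in\Lambda$.
\item[(b)] For some $k\ge2$ there are a constant $c$ and a nonzero polynomial
$L$ of degree at most $k-2$ such that $L(d/dx)f_i=c$ on
$U_i\cap(-\rho,\rho)$ for $k$ of the indices $i$.
\end{enumerate}
Conversely, (a) implies (\ref{main}), and (b) implies that $D$ vanishes whenever
all $|x_i|<\rho$, with no constraint on the sum. For $r=\infty$ these are
therefore exactly the solutions.
\end{thm}
The same method shows that no other choice of derivatives leads to elliptic
functions. We may assume that the lowest order occurring is zero, by renaming
that derivative.
\begin{thm}\label{three}
Let $n\ge3$, let $0=m_1<m_2<\dots<m_{n-1}$ be integers, and let $f_1,\dots,f_n$
be holomorphic near $0$. The determinant with columns
$\big(1,f_i^{(m_1)}(x_i),\dots,f_i^{(m_{n-1})}(x_i)\big)$ vanishes for
$x_1+\dots+x_n=0$, but not identically, if and only if either
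\begin{enumerate}
\item the orders are $0,1,\dots,n-2$ and the $f_i$ are as in
Theorem \ref{two}(a), or
\item the orders are $0,2,3,\dots,n-1$ and $f_i(x)=p(x+\gamma_i)$, where
$\sum\gamma_i=0$ and $p$ is a polynomial of degree $n$ with no term in $x^{n-1}$.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks:} $(i)$ Theorems \ref{one} and \ref{two} use only the
derivatives needed to write the equation. The highest of them need not be
continuous or locally integrable. Nothing is assumed outside $U_i$, so
singularities of any kind are allowed there.\newline
$(ii)$ The radius $\rho$ is best possible for every $n$, even for a single smooth
function. Let $r<\infty$, and let $f$ be smooth, zero on $(-r,\rho]$ and positive
on $(\rho,r)$. If $n$ numbers in $(-r,r)$ have sum zero then at least two are at
most $\rho$, so two columns of (\ref{single}) agree. But $f$ is not analytic at
$\rho$, so neither (a) nor (b) holds on a larger symmetric interval.\newline
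$(iii)$ For $n=3$, alternative (b) says that two of the functions are the same
constant, or that all three solve one equation $af'+bf=c$. This accounts for the
constant, linear and exponential solutions in \cite{BB}.\newline
$(iv)$ By restriction to the real axis and analytic continuation,
Theorem \ref{two} also classifies the solutions meromorphic near $0\in\CC$.

\medskip
For $n=3$ the equation comes from the work of Sutherland \cite{Su} and Calogero
\cite{Ca} on ground states of product type. Buchstaber and Perelomov \cite{BP}
treated the three-function equation in the meromorphic class. Braden and
Byatt-Smith \cite{BB} solved both (\ref{single}) and (\ref{main}) for $n=3$ and
three-times differentiable functions, by an explicit elimination of derivatives.
That $\wp$ is a solution for every $n$ goes back to Frobenius and Stickelberger
\cite{FS}. We know of no earlier converse for any $n\ge4$, even for one
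meromorphic function.

The geometry behind our proof is classical. Arcs in projective space on which
linear dependence is governed by an additive law lie on an algebraic curve.
This is the subject of theorems of Graf, Sauer and Bartsch on webs, and of the
converse of Abel's theorem due to Lie, Wirtinger, Darboux and Griffiths
\cite{Gr,PP}. Makhul and Swanepoel \cite{MS} have recently given a modern proof
for continuous real arcs in general position, and have described the curves that
occur, many of which are reducible. Our Lemma \ref{abel} is a version of these
results, and we claim no novelty for it. They are local, they presuppose general
position, and they do not say which curves can have the form
$(1,f,\dots,f^{(n-2)})$. The work here lies in answering this last question and
in removing the assumptions of general position and continuity.

\section{Proofs}
The proof of Theorem \ref{two} has three parts. We first solve (\ref{main}) in
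formal power series at a point where $D$ vanishes simply; after Lemma \ref{abel}
this is a matter of counting poles. Next we show that near a suitable point,
which we shall call good, a solution is analytic, and that it is then determined
everywhere. Finally we show that if there is no good point then (b) holds. The
danger in this last part is that different degenerate solutions might be patched
together. We exclude this by a basis exchange which carries a point where
$D\neq0$ towards the hyperplane $\sum x_i=0$ in small steps.

For a discrete subgroup $\Lambda\subset\CC$ let $\overline G$ be the compact
Riemann surface obtained from $G=\CC/\Lambda$ by adding its \emph{ends}. There
are no ends if $\Lambda$ has rank two. If $\Lambda=2\pi i\lambda^{-1}\ZZ$ they
are $s=0$ and $s=\infty$, where $s=e^{\lambda x}$. If $\Lambda=0$ there is one
end, $x=\infty$.

\begin{lem}\label{abel}
Let $n\ge3$, and let $X^{(1)},\dots,X^{(n)}\in\CC[[t]]^n$ have first entry $1$.
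Suppose that $\det\big(X^{(1)}(t_1),\dots,X^{(n)}(t_n)\big)$ is $t_1+\dots+t_n$
times a unit. Then there are a group $\Lambda$, a finite disjoint union $S$ of
copies of $\overline G$, and a meromorphic vector function
$X=(1,X_1,\dots,X_{n-1})$ on $S$, nonconstant on each copy, such that
$X^{(i)}(t)=X(\gamma_i+t)$. The points $\gamma_i\in S$ are not ends, and every
copy contains at least one of them. If $\mu(p)\ge0$ is the greatest pole order at
$p$ of an entry of $X$, the following hold.
\begin{enumerate}
\item[(A)] $\sum_{p\in S}\mu(p)=n$.
\item[(B)] If $\Lambda$ has rank one, the values of $X$ in $\mathbb P^{n-1}$ at
the ends $s=0$ are, with multiplicity, the same as those at the ends $s=\infty$.
\item[(C)] If $\Lambda=0$, expand a nonzero constant multiple of $x^{-\mu(q)}X$
at each end $q$ as $P_q+Q_q/x+\cdots$, choosing the constants so that
proportional vectors $P_q$ are equal. Then $\sum_{P_q=P}Q_q$ is a multiple of
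$P$, for each $P$.
\end{enumerate}
\end{lem}
\noindent{\it Proof:}
We begin with the usual trace argument for the converse of Abel's theorem
(compare \cite{Gr,PP,We}, and \cite{Li} for formal Abel relations). We give the
details because we do not assume convergence.

The first partial derivatives of the determinant are nonzero at the origin. So
any $n-1$ of the vectors $X^{(i)}(0)$ are independent, all $n$ are annihilated by
a covector $u^0\neq0$, and $u^0\cdot {X^{(i)}}'(0)\ne0$. Write
$u=(u_0,\dots,u_{n-1})$ and $\partial_k=\partial/\partial u_k$. The equation
$u\cdot X^{(i)}(t_i)=0$ defines a formal series $t_i(u)$ in $u-u^0$ with no
constant term. The vectors $X^{(i)}(t_i(u))$ are dependent, and so
\begin{equation}
\sum_i t_i(u)=0,\qquad
\partial_kt_i=-\frac{X^{(i)}_k(t_i)}{u\cdot {X^{(i)}}'(t_i)}
=X^{(i)}_k(t_i)\,\partial_0t_i .
\label{shock}
\end{equation}
For a polynomial $\Phi$ in $X_1,\dots,X_{n-1}$ put
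$T(\Phi)=\sum_i\Phi(X^{(i)}(t_i))\,\partial_0t_i$. If $\Psi_i$ is a primitive of
$\Phi(X^{(i)}(t))$, then $T(\Phi)=\partial_0\sum\Psi_i(t_i)$ and
$T(X_k\Phi)=\partial_k\sum\Psi_i(t_i)$. Hence
$\partial_0T(X_k\Phi)=\partial_kT(\Phi)$. Since $T(1)=0$, induction gives
$\partial_0^{\deg\Phi}T(\Phi)=0$. Thus $T(\Phi)$ is a polynomial in $u_0$.

Now fix $u_k=u_k^0$ for $k\ge1$, and put $z=-u_0$, $z^0=-u_0^0$, $K=\CC(z)$ and
$F=\CC((z-z^0))$. Let $A\subset F^n$ be the $K$-algebra generated by the elements
$X_k=(X_k^{(i)}(t_i))_i$. In it we have $z=\sum_{k\ge1}u_k^0X_k$. Let
$\theta=(dt_i/dz)_i$, and let $\tr$ denote the sum of the components. We have
shown that $\tr(\theta a)\in K$ for all $a\in A$. Choose a linear combination $Y$
of the $X_k$ with distinct components. By Vandermonde's formula the map
$$a\mapsto\big(\tr(\theta aY^j)\big)_{0\le j<n}$$
is an $F$-linear bijection of $F^n$, and it takes $A$ into $K^n$. Therefore
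$1,Y,\dots,Y^{n-1}$ is a $K$-basis of $A$, and $A$ is the whole preimage of
$K^n$. This is also an $F$-basis of $F^n$, so for $a\in A$ the sum $\tr a$ is the
trace of multiplication by $a$ on $A$, and lies in $K$. It follows that
$\theta^{-1}\in A$. As $A$ is finite-dimensional, also $\theta\in A$.

Being reduced, $A$ is the algebra of meromorphic functions on a compact Riemann
surface $S$, possibly disconnected. The function $z$ is nonconstant on each
component and has total degree $n$. The $n$ distinct projections $A\to F$ are the
expansions at $n$ distinct unramified points $\gamma_i$ over $z^0$. These form
the whole fibre, so each component contains one. In particular the series
$t_i(z)$ and $X^{(i)}(t)$ converge. The form $\omega=\theta\,dz$ is meromorphic
on $S$ and equals $dt_i$ near $\gamma_i$. Write $\varphi_i(t)$ for the point near
$\gamma_i$ at which $t_i=t$.

The algebra $A$ is the total ring of fractions of $\CC[X_1,\dots,X_{n-1}]/I$,
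where $I$ is the ideal of polynomials vanishing on the $n$ analytic arcs. It is
therefore unchanged if we repeat the construction at the base point $(t_i(u))_i$,
for any $u$ near $u^0$. So $u\cdot X$ has degree $n$ on $S$, and its zeros are
the $n$ simple zeros $\varphi_i(t_i(u))$. For generic $u$ its pole order at every
$p$ is $\mu(p)$, which proves (A). By (A) the same is then true for all $u$ near
$u^0$. Consequently, for any covector $a$, the function
$$g=(a\cdot X)/(u\cdot X)$$
has at most simple poles at the points $\varphi_i(t_i(u))$, and no other poles.

We next identify the components. Let $S_i$ be the one containing $\gamma_i$. For
small $c$ take $u$ with $(t_i(u))_i=(0,c,-c,0,\dots,0)$. Take $a$ independent of
$u$ and annihilating $X^{(i)}(t_i(u))$ for $i\ge3$. Then $g$ has exactly two
poles, $\varphi_1(0)$ and $\varphi_2(c)$. For small $t$ the vectors $X^{(1)}(t)$
and $X^{(2)}(c-t)$ are proportional modulo the other $n-2$ vectors, so
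$g(\varphi_1(t))=g(\varphi_2(c-t))$. If $S_1\neq S_2$ then $g$ has degree one on
each. If $S_1=S_2$ then $g$ has degree two there, and we may interchange its
sheets. In both cases we obtain an isomorphism $\tau_c:S_1\to S_2$ with
$$\tau_c(\varphi_1(t))=\varphi_2(c-t),\qquad\tau_c^*\omega=-\omega .$$
The maps $\tau_0^{-1}\tau_c$ are distinct. So infinitely many automorphisms of
$S_1$ preserve $\omega$, and infinitely many of these fix each of its zeros and
poles. Hence either $S_1$ has genus one and $\omega$ is holomorphic, or $S_1$ is
a sphere on which $\omega$ has at most two distinct zeros and poles. With one
such point, $\omega=dx$ in a suitable coordinate. With two, $\omega$ is a
multiple of $s^m\,ds$, and invariance under infinitely many dilations forces
$m=-1$. In every case $(S_1,\omega)\cong(\overline G,dx)$ for some $\Lambda$. The
argument applies to any pair of indices, and $\Lambda=-\Lambda$, so all
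components have the same $\Lambda$.

By (\ref{shock}) the residues of $g\omega$ at the points $\varphi_i(t_i(u))$ have
sum $-\sum_{i,k}a_k\partial_kt_i=0$. So its residues at the ends also have sum
zero. In rank one $\omega=ds/(\lambda s)$. If $P_q$ is a vector representing $X$
at the end $q$, the sum of these residues is $\lambda^{-1}$ times the logarithmic
derivative, with respect to $u$ in the direction $a$, of
$$\prod_{q:\,s=0}u\cdot P_q\Big/\prod_{q:\,s=\infty}u\cdot P_q .$$
This ratio is therefore constant, and unique factorisation gives (B). If
$\Lambda=0$, the sum is minus the derivative in the direction $a$ of
$\sum_q(u\cdot Q_q)/(u\cdot P_q)$. This rational function of $u$ is therefore
constant. It has no pole along $u\cdot P=0$, which gives (C).
\hfill$\square$

\medskip
Call a meromorphic function on $\overline G$ \emph{balanced} if it has the same
finite value at both ends when $\Lambda$ has rank one, and if it equals
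$\mathrm{const}+O(x^{-2})$ at infinity when $\Lambda=0$. In rank two there is no
condition. The balanced functions form a vector space that contains the
translates of $\wp$ and no function of degree one. If $S$ is connected and $X$ is
finite at the ends, then the entries of $X$ are balanced, by (B), (C) and the
fact that the first entry is $1$.

\begin{col}\label{formal}
Suppose in Lemma \ref{abel} that $X^{(i)}=(1,f_i,f_i',\dots,f_i^{(n-2)})$. Then
$f_i(t)=\alpha\wp(t+\gamma_i)+\beta$ for some constants $\alpha\neq0$, $\beta$
and $\gamma_i$.
\end{col}
\noindent{\it Proof:}
By continuation $X=(1,f,f',\dots,f^{(n-2)})$ on $S$, where $f=X_1$ is nonconstant
on each copy of $\overline G$. At an end where $f$ is finite so are its
derivatives, and the value of $X$ there has nonzero first coordinate.

We claim that $f$ is finite at every end. In rank one, a pole of order $k$ at
$s=\infty$ gives the point $(0:1:k\lambda:\cdots)$, while a pole of order $l$ at
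$s=0$ gives $(0:1:-l\lambda:\cdots)$. These points are never equal, so (B)
excludes both. If $\Lambda=0$, a pole of order $k$ at $q$ gives
$P_q=(0,1,0,\dots,0)$, and the third entry of $Q_q$ is $k$. Positive integers
cannot have sum zero, so (C) excludes these poles too.

Thus $f$ has a pole in each copy of $G$. At a pole of order $k$ we have
$\mu=k+n-2\ge n-1$. As $2(n-1)>n$, property (A) shows that there is only one
pole, that $k=2$, and that $S$ is connected. Take the pole as origin and choose
$\alpha\ne0$ so that $f-\alpha\wp$ has at most a simple pole. This function is
balanced, and so it is constant.
\hfill$\square$

\medskip
We now turn to Theorem \ref{two}. Write $U=\prod U_i$, and let $H$ be the
hyperplane $\sum x_i=0$. Let $v_i(x_i)$ be the $i$th column of $D$, let
$g_i=f_i^{(n-2)}$ be its last entry, and let $C_i(x)$ be the cofactor of that
entry. The function $C_i$ is continuous and does not depend on $x_i$. A
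\emph{box} is a product of nonempty open intervals. We call a point of $H\cap U$
\emph{good} if no $C_i$ vanishes there and $D$ does not vanish identically on any
neighbourhood of it in $\RR^n$. The regularity arguments in the next lemma are of
a standard kind; see \cite{Ja}.

\begin{lem}\label{regular}
Suppose that (\ref{main}) holds.
\begin{enumerate}
\item[(i)] If $x\in H\cap U$ and $C_i(x)\ne0$, then $g_i$ is continuous at $x_i$.
\item[(ii)] If there is a good point, then there is a box $\prod J_i\subset U$
meeting $H$ such that $f_i(x)=\alpha\wp(x+\gamma_i)+\beta$ on $J_i$, with
$\alpha\neq0$.
\end{enumerate}
\end{lem}
\noindent{\it Proof:}
(i) Take $i=n$. On $H$ near $x$ we have
\begin{equation}
g_n(x_n)=\sum_{j<n}R_j(x)\,g_j(x_j),\qquad R_j=-C_j/C_n .
\label{solved}
\end{equation}
A derivative is continuous outside a meagre set. Since $n\ge3$, each coordinate
$x_j$ with $j<n$ is a nonconstant affine function on the slice of $H$ where $x_n$
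is fixed. By Baire's theorem we may move $x$ slightly in this slice so that $g_j$
is continuous at $x_j$ for all $j<n$. Now vary $x_n$ and $x_1$ together in
(\ref{solved}).

(ii) Let $B=\prod J_i\subset U$ be a cube centred at the good point, on which no
$C_i$ vanishes. Each $J_i$ is the projection of $H\cap B$, so $g_i$ is continuous
on $J_i$ by (i). Suppose that all the $g_i$ are $k$ times continuously
differentiable. Then the $R_j$ are $k+1$ times continuously differentiable. Put
$x=(y_1,\dots,y_{n-2},-t-\sum y_j,t)$ in (\ref{solved}), for $t$ near a given
point of $J_n$, and integrate against a smooth function of $y$ with integral one
and suitably small support. In the term $j=n-1$ use $x_{n-1}$ in place of $y_1$
as a variable of integration. Then $t$ no longer occurs in the argument of any
$g_j$ on the right, so $g_n$ gains a continuous derivative. By symmetry and
induction every $f_i$ is smooth on $J_i$.

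We claim that $dD\neq0$ somewhere on $H\cap B$. On this set any $n-1$ columns are
independent. There is a unique covector $u(x)$ with last entry $1$ that
annihilates all the columns, and $\partial D/\partial x_i$ is a nonzero multiple
of $u\cdot v_i'$. Suppose these derivatives vanish throughout $H\cap B$.
Differentiating $u\cdot v_i=0$ along $H$ gives $du\cdot v_i=0$ for all $i$. So
$du$ is a multiple of $u$, and it is zero by the normalisation. Then one constant
covector annihilates every $v_i(J_i)$, and $D=0$ on $B$, a contradiction.

Pass to a smaller cube $B$, centred on $H$, such that $dD\ne0$ on $H\cap B$.
Corollary \ref{formal} applies to the Taylor series of the $v_i$ at every point
of $H\cap B$. In particular no $f_i$ is constant on a subinterval of $J_i$, and
after passing to a further such cube we have $f_i'\ne0$ on $J_i$. Since
$\wp'''=12\wp\wp'$, every function $w=\alpha\wp(x+\gamma)+\beta$ satisfies the
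equation
$$\left(\frac1{w'}\left(\frac{w'''}{w'}\right)'\right)'=0,$$
which also occurs in \cite{BB}. Hence $f_i$ satisfies it at each point of $J_i$.
It is an analytic equation that can be solved for the fifth derivative. So $f_i$
is real analytic, and Corollary \ref{formal} at a single point gives the result.
\hfill$\square$

\medskip
We next determine the translation parameters, and show that a solution which is
of this form locally is so everywhere.

\begin{lem}\label{continue}
Let $F_i(x)=\alpha\wp(x+\gamma_i)+\beta$ with $\alpha\ne0$. If
$\sum\gamma_i\in\Lambda$, the $F_i$ satisfy (\ref{main}). Conversely, suppose that
the $f_i$ satisfy (\ref{main}) and agree with the $F_i$ on the sides of a box in
$U$ meeting $H$. Then $\sum\gamma_i\in\Lambda$, and $f_i=F_i$ on all of $U_i$.
\end{lem}
\noindent{\it Proof:}
We may take $\alpha=1$ and $\beta=0$. Put $V=(1,\wp,\dots,\wp^{(n-2)})$. The
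Frobenius--Stickelberger formula \cite{FS} states that
\begin{equation}
\det\big(V(z_1),\dots,V(z_n)\big)
=c_n\,\frac{\sigma(z_1+\dots+z_n)\prod_{i<j}\sigma(z_i-z_j)}{\prod_i\sigma(z_i)^n},
\label{FS}
\end{equation}
where $c_n\ne0$ depends only on $n$, and the Weierstrass function $\sigma$
vanishes exactly on $\Lambda$. It holds in the degenerate cases by passage to the
limit. Both assertions about $\sum\gamma_i$ follow.

Let $J_i\subset(-r,r)$ be the largest open interval containing the $i$th side of
the box such that $f_i=F_i$ on $J_i\cap U_i$. We claim that
\begin{equation}
(-r,r)\cap\Big(-\sum_{j\ne i}J_j\Big)\subset J_i .
\label{grow}
\end{equation}
Take $i=n$, and let $t\in U_n$ lie in the set on the left and not be a pole of
$F_n$. Consider the covectors $\det(V(z_1),\dots,V(z_{n-1}),\,\cdot\,)$, where
$z_j=x_j+\gamma_j$ and $x_1+\dots+x_{n-1}=-t$. They annihilate $V(t+\gamma_n)$.
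They also annihilate $v_n(t)$ when $x_j\in J_j\cap U_j$. This condition defines a
nonempty open subset of the real slice, so by continuation they annihilate
$v_n(t)$ on the whole complex slice.

These covectors span a space of dimension at least $n-1$. Indeed, choose generic
$a_1,\dots,a_{n-1}\in\CC$. For $1\le k\le n-1$ take a generic point of the slice
subject to $z_j=a_j$ for $j<k$. By (\ref{FS}) the resulting covector annihilates
$V(a_j)$ for $j<k$ but not $V(a_k)$, so these $n-1$ covectors are independent.
Hence $v_n(t)$ is proportional to $V(t+\gamma_n)$, and the two are equal because
both have first entry $1$. By continuity of $f_n$, no pole of $F_n$ in the set on
the left of (\ref{grow}) can lie in $U_n$. That set is an interval meeting $J_n$,
so (\ref{grow}) follows from the maximality of $J_n$.

Suppose that $H\cap\prod J_i$ is not the whole of the connected set
$H\cap(-r,r)^n$, and let $x$ be a boundary point of it in that set. Some $x_i$ is
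an endpoint of $J_i$, say the right one. By (\ref{grow}) the sum
$\sum_{j\ne i}x_j$ is not in $\sum_{j\ne i}J_j$. So the $x_j$ with $j\ne i$ are
all left endpoints or all right endpoints. They are left endpoints, since
$\prod J_i$ meets $H$. The same reasoning, started from an index $j\ne i$, shows
that every $x_k$ with $k\ne j$ is a right endpoint. For $k\ne i,j$ this is a
contradiction. Hence $J_i=(-r,r)$ for all $i$.
\hfill$\square$

\medskip
We are left with the solutions that have no good point. First we describe when
$D$ vanishes without any constraint.

\begin{lem}\label{rado}
Let $n\ge2$, and let $f_i$ be $n-2$ times differentiable on a nonempty open set
$W_i\subset\RR$. Then $D=0$ on $\prod W_i$ if and only if, for some $k\ge2$, some
$k$ of the functions satisfy one equation $L(d/dx)f_i=c$ on their sets $W_i$,
with $L\ne0$ and $\deg L\le k-2$. In particular, if $n\ge3$ and a cofactor $C_i$
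vanishes on $\prod W_j$, then so does $D$.
\end{lem}
\noindent{\it Proof:}
Rado's theorem \cite{Ra} says that $n$ sets of vectors have linearly independent
representatives if and only if, for each $k$, every $k$ of the sets together span
at least $k$ dimensions. So if $D=0$, some $k$ of the sets $v_i(W_i)$ span fewer
than $k$ dimensions. Here $k\ge2$, because the columns are nonzero. The first $k$
entries $1,f_i,\dots,f_i^{(k-2)}$ of these columns then satisfy a common
nontrivial linear relation, which is the required equation.

Conversely, such an equation and its first $n-k$ derivatives are $n-k+1$
independent linear conditions on each of $k$ columns. These columns are therefore
dependent. The last assertion follows by applying the criterion to $n-1$ of the
functions.
\hfill$\square$

\begin{lem}\label{walk}
Let $e_j(k)$, for $1\le j\le m$ and $0\le k\le N$, be nonzero vectors in a space
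with basis $e_1(0),\dots,e_m(0)$. Then $e_1(k_1),\dots,e_m(k_m)$ is a basis for
some indices with $N-m<\sum k_j\le N$.
\end{lem}
\noindent{\it Proof:}
Choose a basis of this form with $\sum k_j\le N$ as large as possible, and
suppose that $\sum k_j\le N-m$. Draw an arrow $i\to j$ when the coefficient of
$e_j(k_j)$ in $e_i(k_i+1)$ is nonzero. An arrow leaves every vertex, so there is
a shortest directed cycle, possibly a loop. There are no other arrows among its
vertices, since any such arrow would give a shorter cycle. The corresponding
square matrix of coefficients thus has exactly one nonzero entry in each row and
column. Increasing $k_j$ by one at each vertex of the cycle gives another basis,
contrary to maximality.
\hfill$\square$

\begin{lem}\label{nogood}
If (\ref{main}) holds and there is no good point, then $D=0$ on
$U\cap(-\rho,\rho)^n$.
\end{lem}
\noindent{\it Proof:}
It is enough to treat finite $r$. Call an open interval $J\subset U_i$
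\emph{stable} if $v_i(J')$ has the same span as $v_i(J)$ for every nonempty open
$J'\subset J$. Every interval in $U_i$ contains a stable one, as we see by
minimising the dimension of the span. So the union $O_i$ of the stable intervals
is open and dense in $(-r,r)$. For $\epsilon>0$ the set
$$E_i=\big([-r,r]\setminus O_i\big)+\epsilon\ZZ$$
is closed and nowhere dense.

Call a box \emph{full} if its sides are stable and $D$ is nonzero at some point
of it. By multilinearity, $D$ is then nonzero somewhere in every product of
nonempty open subsets of its sides. \emph{No full box meets $H$.} Indeed, by
Lemma \ref{rado} no $C_i$ vanishes identically on a smaller box. The variables of
the continuous function $C_i$ are coordinates on $H$. So each $C_i$ would be
nonzero on a dense open subset of the intersection of the box with $H$, and there
would be a good point.

\emph{Step 1: $D=0$ on $\prod O_i\cap(-\rho,\rho)^n$.}
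Suppose that $D(y)\ne0$ at a point of this set, and choose a full box
$\prod J_i\subset(-\rho,\rho)^n$ containing $y$. The third row of $D(y)$ is
nonzero, so we may assume that $f_n$ is nonconstant on $J_n$. Fix $t\in J_n$ and
$\epsilon>0$ with $[t-n\epsilon,t+n\epsilon]\subset J_n$. Keeping $D(y)\ne0$, we
may move $y_j$ into $J_j\setminus E_j$ for each $j<n$. We may then move $y_n$ in
$J_n$, still keeping $D(y)\ne0$, so that $f_n(y_n)$ differs from the finitely
many numbers $f_j(y_j+k\epsilon)$ with $j<n$, $k\in\ZZ$ and $|y_j+k\epsilon|<r$.
This is possible because the condition defines a nonempty open subset of the
stable interval $J_n$.

Put $\delta=-t-\sum_{j<n}y_j$ and $N=\lfloor|\delta|/\epsilon\rfloor$, and
consider the points
\begin{equation}
y_j+k\epsilon\operatorname{sgn}\delta,\qquad j<n,\quad 0\le k\le N.
\label{points}
\end{equation}
They lie between $y_j$ and $y_j+\delta$. The latter is a sum of $n-1$ numbers of
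modulus less than $\rho$. So the points lie in $(-r,r)$, and they lie in $O_j$
because $y_j\notin E_j$. By the choice of $y_n$, the values of $v_j$ at these
points are nonzero in the quotient $\CC^n/\CC v_n(y_n)$. Apply Lemma \ref{walk}
in this quotient, with $m=n-1$. We obtain $x_j\in O_j$ such that
$$D(x_1,\dots,x_{n-1},y_n)\ne0,\qquad |t+x_1+\dots+x_{n-1}|<n\epsilon .$$
Stable intervals about $x_1,\dots,x_{n-1}$, together with $J_n$, form a full box
meeting $H$. This is a contradiction.

\emph{Step 2: the remaining points.}
These need a separate argument, since $D$ is not known to be continuous. Suppose
that $D$ does not vanish identically on $U\cap(-\rho,\rho)^n$. By Step 1 and
Lemma \ref{rado}, some $k$ of the functions satisfy an equation $L(d/dx)f_i=c$ on
$O_i\cap(-\rho,\rho)$, with $L\neq0$ and $\deg L\le k-2$. By the same lemma the
equation fails somewhere on $U_i\cap(-\rho,\rho)$ for one of these functions, say
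$f_n$. Let $Z\subset U_n\cap(-\rho,\rho)$ be the Borel set on which it fails. As
$O_n$ is dense, $g_n$ is discontinuous at every point of $Z$.

The function $L(d/dx)f_n-c$ is locally the derivative of an everywhere
differentiable function. Such a derivative vanishes identically if it vanishes
almost everywhere \cite[Theorem 7.21]{Ru}. So $Z$ has positive measure. By the
continuity of translation in $L^1$, for every sufficiently small $\epsilon>0$
there is a $t$ such that $t+l\epsilon\in Z$ for all integers $l$ with $|l|\le n$.

By Lemma \ref{rado} and continuity, $C_n$ is nonzero throughout some box in
$\prod_{j<n}\big(U_j\cap(-\rho,\rho)\big)$. For small $\epsilon$ this box
contains a point $(y_1,\dots,y_{n-1})$ for which $\delta=-t-\sum y_j$ lies in
$\epsilon\ZZ$. As $n-1\ge2$, we may arrange that $y_j\notin E_j$ for all $j<n$
without changing the sum. With $N=|\delta|/\epsilon$, the points (\ref{points})
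again lie in the sets $O_j$. Apply Lemma \ref{walk} to the values of the $v_j$ at
these points, with their last entries deleted. These vectors are nonzero, having
first entry $1$. We obtain $x_j\in O_j$ at which $C_n\neq0$ and for which
$x_n=-\sum_{j<n}x_j$ has the form $t+l\epsilon$ with $|l|<n$. Then $x_n\in Z$,
yet $g_n$ is continuous at $x_n$ by Lemma \ref{regular}(i). This is a
contradiction.
\hfill$\square$

\medskip
\noindent{\it Proof of Theorems \ref{one} and \ref{two}:}
If there is a good point, Lemmas \ref{regular} and \ref{continue} give (a).
Otherwise Lemmas \ref{nogood} and \ref{rado} give (b). The converse statements
are contained in Lemmas \ref{continue} and \ref{rado}. For Theorem \ref{one} take
$r=\infty$ and all $f_i=f$. In case (a), comparison of the poles shows that the
$\gamma_i$ are all congruent to one number $d$ modulo $\Lambda$. The condition on
their sum becomes $nd\in\Lambda$.
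\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{three}:}
For the orders $0,1,\dots,n-2$ the result follows from Theorem \ref{two} and
(\ref{FS}). So assume that $m_{n-1}\ge n-1$, and that the determinant vanishes on
$H$ but not identically. Any $n-1$ of the variables are coordinates on $H$, so
any $n-1$ columns are independent at a generic point of $H$. The covector
argument in Lemma \ref{regular}(ii), with any nonzero entry of $u$ normalised,
gives a point of $H$ at which the determinant vanishes simply. Apply
Lemma \ref{abel} there. Then $X=(1,f,f^{(m_2)},\dots,f^{(m_{n-1})})$ on $S$, and
the values of $X$ span $\CC^n$.

At a pole of $f$ other than an end we would have $\mu\ge1+m_{n-1}\ge n$. By (A)
this would be the only pole of $X$, and a simple pole of $f$. Then $S$ would be
connected and $f$ would be balanced of degree one, which is impossible. So all
the poles are at ends, and $\Lambda$ has rank at most one.

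Suppose the rank is one. On each copy $f$ is a Laurent polynomial
$\sum c_ks^k$, and
$$X=(1,c_0,0,\dots,0)+\sum_{k\ne0}c_ks^k\,b_k,\qquad
b_k=\big(0,1,(k\lambda)^{m_2},\dots,(k\lambda)^{m_{n-1}}\big).$$
For $k,l>0$ we have $b_k=b_{-l}$ only if $k=l$ and all the $m_j$ are even. By
(B), therefore, all the $m_j$ are even and the poles occur in pairs of equal
order. Let $\kappa$ be the greatest order. By (A), $n$ is even and
$n\ge2\kappa$. Since $b_k=b_{-k}$, the values of $X$ span at most $\kappa+2$
dimensions, so $n\le\kappa+2$. Hence $n=4$, $\kappa=2$, and there are just two
poles. If they lie on different copies, then (B) applied to the other two ends
shows that both copies have the same $c_0$. So in either case the values of $X$
span at most three dimensions, a contradiction.

Thus $\Lambda=0$. On each copy $f$ is a polynomial of some degree $d\ge1$, and
these degrees have sum $n$. At every end $P_q=P=(0,1,0,\dots,0)$. If $m_2=1$ the
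third entry of $Q_q$ is $d$, contrary to (C). So $m_2\ge2$. Let there be $a$
copies with $d\ge2$ and $b$ copies with $d=1$. The first entry of $Q_q$ is
nonzero exactly when $d=1$, so (C) gives $b\ne1$. On a copy with $d\ge2$ the
entries of $X$ other than $f$ have degree at most $d-2$, so the values of $X$
span at most $d$ dimensions. On the copies with $d=1$ they all span one and the
same plane. Each of these spans contains $P$. Hence
$$n\le1+(n-b-a)+\min(b,1).$$
As $n\ge3$ and $b\neq1$, this forces $a=1$ and $b=0$.

So the $f_i$ are translates of one polynomial $p$ of degree $n$. We choose the
origin so that $p$ has no term in $x^{n-1}$. The entries of $X$ are independent
and $p^{(n)}$ is constant, so $m_{n-1}\le n-1$, and the orders are
$0,2,3,\dots,n-1$. For these orders and any such $p$, row operations reduce the
rows to $1,z,\dots,z^{n-2},z^n$, evaluated at $z_i=x_i+\gamma_i$. The determinant
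is thus a nonzero multiple of $(z_1+\dots+z_n)\prod_{i<j}(z_i-z_j)$. It vanishes
on $H$ exactly when $\sum\gamma_i=0$.
\hfill$\square$

\end{document}
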